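\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\DeclareMathOperator{\hi}{top}
\DeclareMathOperator{\lo}{bot}
\DeclareMathOperator{\wid}{width}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\chain}{\mathcal{C}}
\newcommand{\homology}{\mathsf{H}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Chains of normal roots]{Chains of normal roots: The chain conditions for one-relator groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the normal roots of a nontrivial word in a free group contain no infinite chain. Thus normal closures of single elements satisfy the ascending chain condition, and a strictly descending sequence of them has trivial intersection. Both statements fail for two relators.
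\end{abstract}

\maketitle

\section{Introduction}

A normal subgroup of a free group $F$ is \emph{principal} if it is the normal closure $\ncl r$ of a single element $r$. Following Magnus, we call $r$ a \emph{normal root}, or just a \emph{root}, of $u$ if $u\in\ncl r$. Two elements are \emph{equivalent} if one is conjugate to the other or to its inverse. Magnus proved that elements with the same normal closure are equivalent \cite{Mag30}, so the relation ``is a root of'' partially orders the equivalence classes. A \emph{chain} of roots is a set of pairwise inequivalent roots, any two of which are comparable in this order.

Our main result is the following:

\begin{thm}\label{thm:main}
Let $u$ be a nontrivial element of a free group. Then every chain of roots of $u$ is finite.
\end{thm}

The proof is completed in Section~\ref{sec:torsion}.

The problem of finding all roots of a given word was posed by Magnus in the paper containing the Freiheitssatz \cite{Mag30}. He solved it for certain words $a^kb^l$, and showed that the roots of $[a,b]$ in $F(a,b)$ are, up to equivalence, the word itself and the primitive elements. McCool treated further words of the forms $a^kb^l$ and $[a^k,b]$ in \cite{McC00}. We refer to \cite{LNB25} for the history. It follows from Newman's Spelling Theorem \cite{New68} that a nontrivial word has only finitely many inequivalent roots that are proper powers. For other roots there is no such bound, as the example of $[a,b]$ shows.

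It is asked in \cite{Kou} whether a word outside the commutator subgroup can have infinitely many inequivalent roots. By Ramsey's theorem, an infinite set of inequivalent roots contains an infinite chain or an infinite antichain. Theorem~\ref{thm:main} rules out the first possibility for every nontrivial word. We do not decide whether the second can occur outside the commutator subgroup, so that question is not answered in full here.

In terms of normal subgroups, Theorem~\ref{thm:main} consists of two statements. To our knowledge, neither was known.

\begin{thm}\label{thm:chains}
Let $N_1,N_2,\ldots$ be principal normal subgroups of a free group.
\begin{enumerate}
\item\label{item:acc} If $N_1\subseteq N_2\subseteq\cdots$, then the sequence is eventually constant.
\item\label{item:dcc} If $N_1\supsetneq N_2\supsetneq\cdots$, then $\bigcap_kN_k=\{1\}$.
\end{enumerate}
\end{thm}

By the first statement, there is no infinite sequence $G_1\to G_2\to\cdots$ of proper epimorphisms of one-relator groups that respects the generators of the presentations. The condition on generators cannot be dropped, since one-relator groups can be non-Hopfian \cite{BS62}. By the second statement, along a sequence $G_1\leftarrow G_2\leftarrow\cdots$ of such epimorphisms, with finitely many generators, the length of the shortest nontrivial relation tends to infinity.

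The proof passes repeatedly to infinite cyclic covers, as in the method of Magnus \cite{Mag30} and its topological forms \cite{How81,Lin25}. Each cover gives an invariant preorder on certain edges, and the highest edges of the highest relator cycles cannot cancel. This principle goes back to Higman \cite{Hig40}, and it underlies the counting of cycles by Helfer--Wise \cite{HW16} and Louder--Wilton \cite{LW17}. Like Linton in \cite{Lin24}, we work with cyclic relation modules in place of disk diagrams. The difficulty is that the relators in an infinite chain have unbounded length, so the usual induction on length cannot handle all of them at once. We induct first on the number of edges in a \emph{thread}, which is a part of a cycle that survives in all of the groups.

Threads are defined in Section~\ref{sec:defs}, and we follow them through a cyclic cover in Section~\ref{sec:heights}. Section~\ref{sec:torsionfree} treats roots that are not proper powers, and Section~\ref{sec:torsion} treats the rest. In Section~\ref{sec:examples} we show that the lengths of the chains need not be bounded in terms of $u$, and that Theorem~\ref{thm:chains} fails for two relators. Section~\ref{sec:hopf} gives consequences related to the Hopf property.

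\section{Definitions}\label{sec:defs}

\subsection{Graphs and relators}
Write $F=\pi_1B$, where $B$ is a bouquet of directed circles. Graphs may be infinite, and maps of graphs are combinatorial. An \emph{immersion} is a locally injective map. The edges of a graph mapping to $B$ inherit directions and labels from $B$.

All $1$-chains are finite sums with integer coefficients, and $\homology_1(W)$ is the group of $1$-cycles of the graph $W$. A \emph{circle} is an embedded closed path of positive length, which we also regard as a $1$-cycle. Note that the restriction of a cycle to a union of components of a graph is again a cycle.

We use the following classical results.

\begin{thm}\label{thm:classical}
Let $r$ be a nonempty cyclically reduced word that is not a proper power, and let $G=F/\ncl r$.
\begin{enumerate}
\item\label{item:domain} $G$ is locally indicable \cite{Bro84,How82}, and hence $\Z G$ has no zero divisors \cite{Hig40}.
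\item\label{item:weinbaum} No proper nonempty subword of $r$ is trivial in $G$ \cite{Wei72}. Hence each path with label $r$ in the Cayley graph of $G$ is a circle.
\end{enumerate}
\end{thm}

\subsection{Principal covers}
Let $\Gamma$ be a connected graph with a distinguished edge $x$, and let $W\to\Gamma$ be a connected regular cover with deck group $J$. An \emph{$x$-edge} of $W$ is an edge mapping to $x$. The \emph{$x$-part} $y|_x$ of a $1$-chain $y$ is its restriction to the $x$-edges. The group $J$ permutes the $x$-edges freely and transitively, so the $1$-chains supported on them form a free $\Z J$-module of rank one.

\begin{defn}[Principal cover]
The cover $W\to\Gamma$ is \emph{principal} if $\Z J$ has no zero divisors, and there is a circle $z$ in $W$ that contains an $x$-edge and satisfies $\homology_1(W)=\Z J\cdot z$. We call $z$ a \emph{generating circle}.
\end{defn}

The following is a homological form of the Freiheitssatz.

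\begin{lem}\label{lem:frei}
If $y$ is a cycle in a principal cover and $y|_x=0$, then $y=0$.
\end{lem}
\begin{proof}
Write $y=cz$ with $c\in\Z J$. Then $c\,(z|_x)=0$ and $z|_x\neq0$, so $c=0$.
\end{proof}

\subsection{Systems and threads}

\begin{defn}[System]\label{defn:system}
Let $\chain$ be an infinite set of normal subgroups of $F$ that is totally ordered by inclusion. Suppose that each $N\in\chain$ equals $\ncl{r_N}$, where $r_N$ is nonempty, cyclically reduced, and not a proper power. A \emph{system over $\chain$} consists of:
\begin{enumerate}
\item an immersion $\Gamma\to B$ of a connected graph, and an edge $x$ of $\Gamma$;
\item for each $N\in\chain$, a principal cover $W_N\to\Gamma$ with deck group $J_N$, and a generating circle $z_N$ whose label is $r_N$;
\item for each $N\subseteq M$ in $\chain$, a covering map $p_{NM}:W_N\to W_M$ over $\Gamma$, such that $p_{NN}$ is the identity and $p_{ML}\circ p_{NM}=p_{NL}$ when $N\subseteq M\subseteq L$.
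\end{enumerate}
We let $\rho_N$ denote the closed path in $\Gamma$ to which $z_N$ projects.
\end{defn}

Replacing $z_N$ by a $J_N$-translate does not change $\rho_N$, and we will do this freely.

\begin{defn}[Thread]
A \emph{thread} in a system is a family $f=(f_N)_{N\in\chain}$ of nonzero $1$-chains such that:
\begin{enumerate}
\item each $f_N$ is the $x$-part of some cycle in $W_N$;
\item if $N\subseteq M$, then $p_{NM}(f_N)=f_M$, and $p_{NM}$ is injective on the set of edges occurring in $f_N$.
\end{enumerate}
The cycles in (1) are not required to be compatible with the maps $p_{NM}$.
\end{defn}

Since $\chain$ is totally ordered, we can number the edges of a thread so that
\begin{equation}\label{eq:thread}
f_N=\sum_{i=1}^m n_i\,e_{i,N}\qquad\text{and}\qquad p_{NM}(e_{i,N})=e_{i,M}.
\end{equation}
Here $e_{1,N},\ldots,e_{m,N}$ are distinct $x$-edges, and the nonzero integers $n_i$ do not depend on $N$. We call $m$ the \emph{size} of the thread.

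\begin{lem}\label{lem:start}
Let $\chain$ be as in Definition~\ref{defn:system}, and suppose that $\bigcap_{N\in\chain}N\neq\{1\}$. Then there is a system with a thread over some infinite subset of $\chain$.
\end{lem}
\begin{proof}
Let $\Gamma=B$, let $W_N$ be the Cayley graph of $J_N=F/N$, and let $p_{NM}$ be the natural map. Let $z_N$ be a path in $W_N$ with label $r_N$. Its translates generate $\homology_1(W_N)=N/[N,N]$. By Theorem~\ref{thm:classical}, $z_N$ is a circle and $\Z J_N$ has no zero divisors.

Let $u$ be a nonempty cyclically reduced word lying in every $N\in\chain$, and let $C$ be a circle with label $u$. Lifting $u$ at the identity vertex gives immersions $C\to W_N$ that commute with the maps $p_{NM}$. Let $\Theta_N$ be the image of $C$ in $W_N$. There are only finitely many equivalence relations on the cells of $C$. After passing to an infinite subset of $\chain$, all of the maps $C\to W_N$ induce the same relation, and so each $p_{NM}$ restricts to an isomorphism $\Theta_N\to\Theta_M$.

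Since $C$ immerses in $\Theta_N$, the graph $\Theta_N$ is not a tree. Choose circles $y_N$ in $\Theta_N$ that correspond under these isomorphisms, and let $x$ be an edge of $B$ that occurs in their label. As $y_N|_x\neq0$ and $y_N\in\Z J_N\cdot z_N$, the circle $z_N$ contains an $x$-edge. We thus have a system, and $f_N=y_N|_x$ is a thread.
\end{proof}

\subsection{Admissible homomorphisms}
An epimorphism $\varphi:\homology_1(\Gamma)\to\Z$ is \emph{admissible} for a system if $\varphi[\rho_N]=0$ for every $N\in\chain$.

\begin{lem}\label{lem:admissible}
Suppose that $\rho_L$ is not a circle for some $L\in\chain$, and let $\Delta\subseteq\Gamma$ be its image. Then some admissible $\varphi$ is nonzero on $\homology_1(\Delta)$.
\end{lem}
\begin{proof}
The closed path $\rho_L$ is immersed, since its label is cyclically reduced. So $\Delta$ is a finite connected graph in which every vertex has valence at least two. If $\Delta$ were homeomorphic to a circle, then $\rho_L$ would wrap around it more than once, and $r_L$ would be a proper power. Hence $\homology_1(\Delta)\subseteq\homology_1(\Gamma)$ has rank at least two.

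Every cycle in $W_M$ projects to a multiple of $[\rho_M]$. Applying this to $p_{NM}(z_N)$ shows that $[\rho_N]\in\Z[\rho_M]$ when $N\subseteq M$. Hence there is a class $\rho\in\homology_1(\Gamma)$, possibly zero, of which every $[\rho_N]$ is a rational multiple. Choose $\delta\in\homology_1(\Delta)$ that is not a rational multiple of $\rho$. Since $\homology_1(\Gamma)$ is free abelian, some homomorphism $\homology_1(\Gamma)\to\Z$ vanishes on $\rho$ but not on $\delta$. Dividing by a generator of its image gives $\varphi$.
\end{proof}

\section{Heights and top edges}\label{sec:heights}

Throughout this section we fix a system, a thread $f$ written as in~\eqref{eq:thread}, and an admissible $\varphi$. Let $\widehat\Gamma\to\Gamma$ be the connected infinite cyclic cover determined by $\varphi$. Denote the lifts of $x$ by $x_j$, where $j\in\Z$ and the generator of the deck group sends $x_j$ to $x_{j+1}$.

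Every cycle in $W_N$ projects to a multiple of $[\rho_N]$, on which $\varphi$ vanishes. So there is a unique covering map $q_N:W_N\to\widehat\Gamma$ over $\Gamma$ sending $e_{1,N}$ to $x_0$. By uniqueness, $q_M\circ p_{NM}=q_N$. An $x$-edge $e$ of $W_N$ has \emph{height} $j$ if $q_N(e)=x_j$. The height of $e_{i,N}$ does not depend on $N$. After renumbering the edges of the thread and shifting the indices $j$, we assume that every $e_{i,N}$ has height at most $0$, and that $e_{1,N}$ has height $0$.

Each $g\in J_N$ raises all heights by the same integer $\varphi_N(g)$, and $\varphi_N:J_N\to\Z$ is an epimorphism. The cover $q_N$ is regular with deck group $K_N=\ker\varphi_N$.

For a nonzero $1$-chain $y$ supported on $x$-edges, let $\hi(y)$ and $\lo(y)$ be the largest and smallest heights that occur in $y$. Let $\wid(y)=\hi(y)-\lo(y)$, and let $y^+$ be the part of $y$ at height $\hi(y)$. We use the same notation for nonzero $c\in\Z J_N$, with $\varphi_N$ in place of height.

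\begin{lem}\label{lem:top}
For $c$ and $y$ as above, $(cy)^+=c^+y^+$, and
\[
\hi(cy)=\hi(c)+\hi(y),\qquad \lo(cy)=\lo(c)+\lo(y).
\]
\end{lem}
\begin{proof}
No edge of $cy$ is higher than $\hi(c)+\hi(y)$, and the part of $cy$ at that height is $c^+y^+$. This is nonzero, since $\Z J_N$ has no zero divisors. The lowest edges are treated in the same way.
\end{proof}

Let $w_N=\wid(z_N|_x)$. Since $f_N$ is a $\Z J_N$-multiple of $z_N|_x$, Lemma~\ref{lem:top} gives
\begin{equation}\label{eq:width}
0\le w_N\le\wid(f_N),
\end{equation}
and the right side does not depend on $N$. We translate $z_N$ so that $e_{1,N}$ is one of its highest $x$-edges. Then $\hi(z_N|_x)=0$ and $\lo(z_N|_x)=-w_N$.

For $w\ge0$, remove from $\widehat\Gamma$ the open edges $x_j$ with $j\notin[-w,0]$, and let $\Gamma_w$ be the component containing $x_0$. Let $U_N=q_N^{-1}(\Gamma_{w_N})$, and let $W'_N$ be the component of $U_N$ containing $e_{1,N}$. Note that $U_N$ is $K_N$-invariant.

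\begin{lem}\label{lem:cut}
With $x_0$ as the distinguished edge, $W'_N\to\Gamma_{w_N}$ is a principal cover with generating circle $z_N$. Consequently, if $w_N=w$ for all $N$ in an infinite subset $\chain'\subseteq\chain$, then the covers $W'_N\to\Gamma_w$ form a system over $\chain'$.
\end{lem}
\begin{proof}
The cover $W'_N\to\Gamma_{w_N}$ is connected and regular, and its deck group $J'_N$ is the stabilizer of $W'_N$ in $K_N$. The subring $\Z J'_N$ of $\Z J_N$ has no zero divisors. The circle $z_N$ contains $e_{1,N}$, and its $x$-edges have heights in $[-w_N,0]$. So it lies in $W'_N$ and contains an $x_0$-edge.

Let $y$ be a nonzero cycle in $W'_N$, and write $y=cz_N$ with $c\in\Z J_N$. The heights occurring in $y|_x=c\,(z_N|_x)$ lie in $[-w_N,0]$. By Lemma~\ref{lem:top}, we have $\hi(c)\le0$ and $\lo(c)\ge0$, so $c\in\Z K_N$. For $g\in K_N$, the circle $gz_N$ lies in $W'_N$ if $g\in J'_N$, and is disjoint from $W'_N$ otherwise. Restricting the equation $y=cz_N$ to $W'_N$ therefore shows that $y\in\Z J'_N\cdot z_N$.

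For the second statement, note that $\Gamma_w\to\Gamma\to B$ is an immersion. If $N\subseteq M$ lie in $\chain'$, then $U_N=p_{NM}^{-1}(U_M)$ and $p_{NM}(e_{1,N})=e_{1,M}$. So $p_{NM}$ restricts to a covering map $W'_N\to W'_M$ over $\Gamma_w$.
\end{proof}

Let $S_N\subseteq\{1,\ldots,m\}$ be the set of those $i$ for which $e_{i,N}$ has height $0$ and lies in $W'_N$. It contains $1$.

\begin{lem}\label{lem:newthread}
There is a cycle $y_N$ in $U_N$ whose $x_0$-part is $f_N^+$. Hence $\sum_{i\in S_N}n_ie_{i,N}$ is the $x_0$-part of a cycle in $W'_N$.
\end{lem}
\begin{proof}
Write $f_N=c\,(z_N|_x)$. By Lemma~\ref{lem:top}, we have $\hi(c)=0$, so $c^+\in\Z K_N$. Thus $y_N=c^+z_N$ is a cycle in $U_N$. Its $x_0$-part is $c^+(z_N|_x)^+=f_N^+$. The second statement follows by restricting $y_N$ to the component $W'_N$.
\end{proof}

\section{Chains in the torsion-free case}\label{sec:torsionfree}

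A thread is \emph{minimal} if no thread, in any system over any $\chain$, has smaller size. In general, passing to a cyclic cover forces us to discard members of $\chain$. The next lemma shows that nothing has to be discarded when the thread is minimal.

\begin{lem}\label{lem:minimal}
In the setting of Section~\ref{sec:heights}, suppose that $f$ is minimal. Then $w_N=0$ and $S_N=\{1,\ldots,m\}$ for every $N\in\chain$. Thus the covers $W'_N\to\Gamma_0$ form a system over all of $\chain$, and $f$ is a thread in this system.
\end{lem}
\begin{proof}
By~\eqref{eq:width}, the pair $(w_N,S_N)$ takes only finitely many values, so it is constant on an infinite subset $\chain'\subseteq\chain$. Lemmas~\ref{lem:cut} and~\ref{lem:newthread} give a system over $\chain'$ with a thread of size $|S_N|$, where $N\in\chain'$. By minimality, $S_N=\{1,\ldots,m\}$ for these $N$. In particular, all edges of the thread have height $0$. Since these heights do not depend on $N$, it follows from~\eqref{eq:width} that $w_N=0$ for every $N\in\chain$.

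Suppose that $S_L\neq\{1,\ldots,m\}$ for some $L\in\chain$. For each $N\in\chain$, let
\[
h_N=\sum_{i\in S_L}n_i\,e_{i,N}.
\]
We show that each $h_N$ is the $x$-part of a cycle in $W_N$. Then $(h_N)$ is a thread of size less than $m$ in the original system, which is a contradiction.

First let $N\subseteq L$. Every $x$-edge of $U_N$ has height $0$, and $f_N^+=f_N$. So the cycle $y_N$ of Lemma~\ref{lem:newthread} satisfies $y_N|_x=f_N$. Since $U_N=p_{NL}^{-1}(U_L)$, the subgraph $p_{NL}^{-1}(W'_L)$ is a union of components of $U_N$. It contains $e_{i,N}$ exactly when $i\in S_L$. The restriction of $y_N$ to this subgraph is a cycle with $x$-part $h_N$.

Now let $N\supseteq L$. By the first case, there is a cycle in $W_L$ with $x$-part $h_L$. Its image under $p_{LN}$ is a cycle with $x$-part $h_N$.

The last statement of the lemma follows from Lemmas~\ref{lem:cut} and~\ref{lem:newthread}.
\end{proof}

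\begin{thm}\label{thm:nothread}
No system has a thread.
\end{thm}
\begin{proof}
Suppose otherwise. Then some system, over some $\chain$, has a minimal thread. Fix two members $N\subsetneq M$ of $\chain$. For a system over $\chain$, let $v$ be the number of vertices in the image of $\rho_N$ plus the number of vertices in the image of $\rho_M$. Then $v\le|r_N|+|r_M|$. Among all systems over $\chain$ that have a minimal thread, choose one for which $v$ is largest.

We claim that $\rho_N$ and $\rho_M$ are both circles. Suppose that $\rho_L$ is not, where $L\in\{N,M\}$, and let $\Delta$ be its image. Choose $\varphi$ by Lemma~\ref{lem:admissible}. Lemma~\ref{lem:minimal} gives a new system over $\chain$ with a minimal thread, and its base graph is $\Gamma_0\subseteq\widehat\Gamma$. Its paths $\rho'_N,\rho'_M$ are lifts of $\rho_N,\rho_M$, so neither image has fewer vertices than before. Let $\Delta'$ be the image of $\rho'_L$. The map $\Delta'\to\Delta$ is a surjective immersion. If it were injective on vertices, then it would be an isomorphism. But then $\Delta$ would lift to $\widehat\Gamma$, and $\varphi$ would vanish on $\homology_1(\Delta)$. So $\Delta'$ has more vertices than $\Delta$, contradicting the maximality of $v$. This proves the claim.

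It follows that each of $\rho_N$ and $\rho_M$ traverses $x$ exactly once. So each of the cycles $p_{NM}(z_N)$ and $z_M$ has, up to sign, a single edge as its $x$-part. Choose $g\in J_M$ and $\epsilon=\pm1$ so that the cycle $p_{NM}(z_N)-\epsilon gz_M$ has zero $x$-part. By Lemma~\ref{lem:frei}, this cycle is zero. Projecting to $\Gamma$, we see that the circles $\rho_N$ and $\rho_M$ agree up to orientation and basepoint. Thus $r_N$ is a cyclic permutation of $r_M^{\pm1}$, and so $N=M$. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:torsionfree}
Let $u\neq1$. Then every chain of roots of $u$ that contains no proper power is finite.
\end{cor}
\begin{proof}
We may take the roots to be cyclically reduced. If there were infinitely many of them, then their normal closures would satisfy the hypotheses of Lemma~\ref{lem:start}, contradicting Theorem~\ref{thm:nothread}.
\end{proof}

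\section{Chains when there is torsion}\label{sec:torsion}

We recall Newman's Spelling Theorem \cite{New68}, for which see also \cite[Thm~IV.5.5]{LS77}.

\begin{thm}\label{thm:newman}
Let $s$ be a nonempty cyclically reduced word, and let $n\ge2$. Every nonempty reduced word in $\ncl{s^n}$ has a subword of length greater than $(n-1)|s|$ that is also a subword of a cyclic permutation of $s^{\pm n}$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $u$ as a reduced word. Suppose that $s^n$ is a root of $u$, where $s$ is cyclically reduced and $n\ge2$. By Theorem~\ref{thm:newman}, each generator occurring in $s$ occurs in $u$, and $|s^n|\le2(n-1)|s|<2|u|$. So a chain of roots of $u$ contains only finitely many proper powers. The rest of the chain is finite by Corollary~\ref{cor:torsionfree}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chains}]
For \eqref{item:acc}, we may discard initial terms and assume that $N_1\neq\{1\}$. Apply Theorem~\ref{thm:main} to a nontrivial element of $N_1$. For \eqref{item:dcc}, a nontrivial element of $\bigcap_kN_k$ would have an infinite chain of roots.
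\end{proof}

Say that a root $r$ of $u$ is \emph{immediate} if $\ncl u\subsetneq\ncl r$ and no principal normal subgroup lies strictly between the two.

\begin{cor}
Let $r$ be a root of $u\neq1$ that is not equivalent to $u$. Then there is a finite sequence $u=r_0,r_1,\ldots,r_n=r$ in which each $r_{j+1}$ is an immediate root of $r_j$.
\end{cor}
\begin{proof}
A maximal chain of principal normal subgroups from $\ncl u$ to $\ncl r$ is finite by Theorem~\ref{thm:main}.
\end{proof}

\section{Long chains, and two relators}\label{sec:examples}

The chains in Theorem~\ref{thm:main} can be arbitrarily long, even when $u$ is fixed. The roots in the following example are of the kind considered in \cite{McC00}.

\begin{exmp}
Let $u=[a^2,b]$ and $n\ge1$. For $0\le j\le n$, choose a primitive element $P_j(X,Y)$ of $F(X,Y)$ with exponent sums $(2,-3^j)$. The group $\langle X,Y\mid P_j\rangle$ is infinite cyclic, with a generator $v_j$ such that $X=v_j^{3^j}$ and $Y=v_j^2$. Let $r_j=P_j(a,b^{3^{n-j}})$. Then
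\[
G_j=\langle a,b\mid r_j\rangle\cong\langle v_j,b\mid v_j^2=b^{3^{n-j}}\rangle,\qquad a=v_j^{3^j}.
\]
Since $a^2=b^{3^n}$ in $G_j$, each $r_j$ is a root of $u$. The assignment $v_j\mapsto v_{j+1}^3$, $b\mapsto b$ defines a homomorphism $G_j\to G_{j+1}$ sending $a$ to $a$. So $r_{j+1}$ is a root of $r_j$. For $j<n$, the quotient of $G_j$ by its center is $\Z/2*\Z/3^{n-j}$, and $G_n\cong\Z$. Thus $r_0,\ldots,r_n$ are pairwise inequivalent, and they form a chain of $n+1$ roots of $u$.
\end{exmp}

Both parts of Theorem~\ref{thm:chains} fail for normal closures of two elements. For \eqref{item:dcc}, consider $\ncl{a,b^{2^k}}$ in $F(a,b)$. For \eqref{item:acc}, we have the following:

\begin{exmp}
Let $G=\langle a,t\mid t^{-1}a^2t=a^3\rangle$. The endomorphism $\theta$ given by $a\mapsto a^2$, $t\mapsto t$ is surjective but not injective \cite{BS62}. Let $F$ have rank three, and let $N_k$ be the kernel of the epimorphism $F\to G$ that sends the basis to $\theta^k(a,t,1)=(a^{2^k},t,1)$. Then $N_k\subsetneq N_{k+1}$ for each $k$. Since $a^{2^k}$ and $t$ generate $G$, there are Nielsen equivalences
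\[
(a^{2^k},t,1)\sim(a^{2^k},t,a)\sim(1,t,a)\sim(a,t,1).
\]
So each $N_k$ is the image of $N_0$ under an automorphism of $F$. As $N_0$ is the normal closure of two elements, so is each $N_k$.
\end{exmp}

\section{Connection to the Hopf property}\label{sec:hopf}

A one-relator group can have a surjective endomorphism that is not injective. By the following corollary, such an endomorphism is never induced by an automorphism of the free group.

\begin{cor}\label{cor:tame}
Let $\alpha$ be an automorphism of $F$, and suppose that $\alpha(r)\in\ncl r$. Then $\alpha(r)$ is equivalent to $r$, and so $\alpha$ induces an automorphism of $F/\ncl r$.
\end{cor}
\begin{proof}
Let $N=\ncl r$. Then $N\subseteq\alpha^{-1}(N)\subseteq\alpha^{-2}(N)\subseteq\cdots$, and these subgroups are principal. Two consecutive terms agree by Theorem~\ref{thm:chains}. Applying a power of $\alpha$ gives $\alpha(N)=N$.
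\end{proof}

There are nonisomorphic one-relator groups each of which is a quotient of the other \cite{BM06}. This cannot happen when the two epimorphisms are induced by automorphisms of $F$.

\begin{cor}
Let $\alpha$ and $\beta$ be automorphisms of $F$ with $\alpha(r)\in\ncl s$ and $\beta(s)\in\ncl r$. Then $\alpha(r)$ is equivalent to $s$.
\end{cor}
\begin{proof}
We have $\beta\alpha\ncl r\subseteq\beta\ncl s\subseteq\ncl r$. The outer terms agree by Corollary~\ref{cor:tame}, so $\alpha\ncl r=\ncl s$.
\end{proof}

Higman observed that $\langle a,t\mid t^{-1}a^2t=a^3\rangle$ needs more than one relator on the generators $a^4,t$; see \cite{BS62,HJ06}. Every non-Hopfian one-relator group behaves in this way.

\begin{cor}
Let $G=\langle a_1,\ldots,a_n\mid r\rangle$, and let $\theta:G\to G$ be surjective but not injective. Then for all sufficiently large $k$, the group $G$ has no one-relator presentation on the generators $\theta^k(a_1),\ldots,\theta^k(a_n)$.

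Consequently, if an $n$-generator one-relator group has a single class of generating $n$-tuples up to Nielsen moves and automorphisms of the group, then it is Hopfian.
\end{cor}
\begin{proof}
Let $\pi:F(a_1,\ldots,a_n)\to G$ be the natural map, and let $N_k=\ker(\theta^k\pi)$. Then $N_0\subsetneq N_1\subsetneq\cdots$. By Theorem~\ref{thm:chains}, only finitely many $N_k$ are principal. Under the hypothesis of the second statement, every $N_k$ would be an automorphic image of $\ncl r$, and hence principal.
\end{proof}

\end{document}
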